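\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\title[Fields generated by points]{The exponent in the count of fields generated by points on curves and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the number fields of degree $D$ and discriminant at most $X$ over which a given curve or hypersurface has a new point. For a curve of genus $g\ge1$, and $D$ a large multiple of its index, we prove that there are $\gg X^{\alpha}$ such fields, where $\alpha=(D-g+1)/(2D+2g-2)$. A bound of the same shape follows for every irreducible hypersurface of degree $d$, replacing the exponent $1/2d^2$ of Beneish and Granville. Assuming Vojta's conjecture, we show that $\alpha$ is the true exponent for every curve of genus $g\ge 2$ and every multiple $D\ge 2g$ of its index. The one exception is $(g,D)=(2,4)$, where the true exponent is $1/3$.
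\end{abstract}
\maketitle

\section{Introduction}

Every algebraic point on a variety generates a number field, and one can measure the supply of points of a given degree by counting the fields that occur. In this paper we express the growth of that count in terms of a genus.

Let $V$ be an irreducible hypersurface over $\Q$, or any irreducible variety of positive dimension. Following \cite{BG}, we write $\mathcal F(V)$ for the set of number fields $K$ over which $V$ has a \emph{new point}, meaning a non-singular point with residue field $K$. The \emph{index} $G(V)$ is the gcd of the degrees of these fields. Counting fields up to isomorphism, put
\[
N_{V,D}(X):=\#\{K\in\mathcal F(V):\ [K:\Q]=D,\ |\disc K|\le X\}.
\]
The study of $\mathcal F(V)$ was proposed by Mazur and Rubin \cite{MR}. Beneish and Granville \cite[Theorem 1.2]{BG} proved that if $V$ is a hypersurface of degree $d$, and $D$ is a large multiple of $G(V)$, then
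\begin{equation}\label{eq:BG}
N_{V,D}(X)\gg X^{\frac1{2d^2}-\epsilon}.
\end{equation}
They also gave a refinement that depends on the Newton polytope. Larger exponents were known for special curves. As $D\to\infty$ they tend to $\frac14$ for elliptic curves (Lemke Oliver and Thorne \cite{LOT}) and for hyperelliptic curves (Keyes \cite{Ke}), and to $1/m^2$ for $y^m=f(x)$ (Beneish and Keyes \cite{BK}).

We obtain the exponent
\[
\alpha(g,D):=\frac{D-g+1}{2D+2g-2}=\frac12-\frac{g-1}{D+g-1},
\]
and show, under Vojta's conjecture, that it cannot be improved for curves of genus $g\geq 2$.

\subsection{Unconditional lower bounds}
From now on a \emph{curve} $C$ is smooth, projective and geometrically integral. Passing from a singular model to $C$ changes the count by $O(1)$.

\begin{Theorem}\label{thm:curve}
Let $C$ be a curve of genus $g\ge1$ and index $G$ over a number field $k$. Suppose that $G\mid D$ and $D\ge600(2g+G)$. For large $X$ there are
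\[
\gg X^{\alpha(g,D)}
\]
extensions $K/k$ of degree $D$, with Galois group $S_D$ and discriminant of norm at most $X$, over which $C$ has a new point.
\end{Theorem}

No factor $X^\epsilon$ is lost. In genus one the bound is $X^{1/2}$. If $g\ge2$ then $G\mid 2g-2$, so $D\ge2400g$ is enough. The analogue for $\PP^1_\Q$ is the bound $X^{\alpha(0,D)}=X^{1/2+1/(D-1)}$ of Bhargava, Shankar and Wang \cite{BSW2}.

\begin{Theorem}\label{thm:hyp}
Let $V$ be an irreducible variety of positive dimension over $\Q$, with $\kappa$ geometric components. There is an integer $g\ge1$, depending only on $V$, such that for every sufficiently large multiple $D$ of $G(V)$ and all large $X$,
\[
N_{V,D}(X)\gg X^{\alpha(g,D/\kappa)}=X^{\frac12-O_V(1/D)}.
\]
\end{Theorem}

\subsection{The true exponent}
For the matching upper bound we assume the following standard conjecture \cite[Conjecture 2.3]{Vo}.

\begin{Conjecture}[Vojta]\label{conj}
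Let $Y$ be a smooth projective variety over a number field $k$, let $E$ be a simple normal crossings divisor and $A$ an ample divisor on $Y$, and let $n\ge1$ and $\epsilon>0$. Outside a proper closed subset of $Y$, all points $y$ of degree at most $n$ over $k$ satisfy
\[
h_{K_Y+E}(y)\le N^{(1)}(E,y)+\frac{\log|\disc k(y)|}{[k(y):\Q]}+\epsilon h_A(y)+O(1).
\]
\end{Conjecture}

Here heights are absolute and logarithmic, and $[k(y):\Q]N^{(1)}(E,y)$ is the sum of $\log N\mathfrak p$ over the primes of $k(y)$ at which $y$ meets $E$ in a fixed model. Proofs of the $abc$ conjecture have recently been announced (see \cite{KS2}). We do not use them; our argument needs the inequality on varieties of large dimension.

\begin{Theorem}\label{thm:exact}
Assume Conjecture \ref{conj}. Let $C/\Q$ be a curve of genus $g\ge2$ and let $D\ge2g$ be divisible by $G(C)$. For every $\epsilon>0$ and all large $X$,
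\[
X^{\alpha}\ll N_{C,D}(X)\ll X^{\alpha+\epsilon},\qquad\text{where }\
\alpha=\begin{cases}\alpha(g,D)&\text{if }(g,D)\ne(2,4),\\ 1/3&\text{if }(g,D)=(2,4).\end{cases}
\]
For $D<2g$ the upper bound holds with the value of $\alpha$ that belongs to $D=2g$.
\end{Theorem}

Thus, granting the conjecture, Theorem \ref{thm:curve} is optimal up to $X^\epsilon$ for every curve of genus at least two over $\Q$. Smooth plane curves of degree $d\ge4$ then show that $\frac12$ is the best possible replacement for $\frac1{2d^2}$ in \eqref{eq:BG}. The exceptional case is genuine, since $\alpha(2,4)=\frac3{10}$.

We have not proved the upper bound unconditionally, nor the lower bound in the range $2g\le D<600(2g+G)$. We make no claim of sharpness in genus at most one or in higher dimension.

\subsection{Applications to Diophantine stability and to twists}
Khawaja and Siksek \cite{KS1} conjectured that a curve of genus at least two has new points over $0\%$ of the fields of each degree $D\geq2$. They deduced some cases from the conjectures of $abc$ and Malle \cite{KS2}, and Barcau and \c{T}urca\c{s} \cite{BT} proved the case $D=2$. There are $\gg X^{1/2+1/D}$ fields of degree $D$ with group $S_D$ and discriminant at most $X$ \cite[Corollary 1.3]{BSW1}, while the exponent in Theorem \ref{thm:exact} is below $\frac12$. So Conjecture \ref{conj} alone gives their prediction for $S_D$-fields in every degree, with a power saving.

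Granville \cite{Gr} conjectured that a hyperelliptic curve has about $X^{1/(g+1)}$ quadratic twists $|d|\le X$ with a non-trivial rational point. He obtained the upper bound $X^{1/(g-1)+\epsilon}$ from $abc$, and Stewart and Top \cite{ST} gave the lower bound $X^{1/(g+1)}/(\log X)^2$. Our method gives the conjectured exponent.

\begin{Corollary}\label{cor:twists}
Assume Conjecture \ref{conj}. Let $f\in\Z[x]$ be separable of degree $2g+1$ or $2g+2$, with $g\ge2$. Then $dy^2=f(x)$ has a rational solution with $y\ne0$ for $\ll X^{1/(g+1)+\epsilon}$ squarefree integers $|d|\le X$.
\end{Corollary}

\subsection*{Strategy and organization}
A complete linear system of degree $D$ has about $H^{D-g+1}$ rational members of height at most $H$, and their fields have discriminant $\ll H^{2D+2g-2}$ (section \ref{sec:linear}). This is where $\alpha(g,D)$ comes from. In section \ref{sec:distinct} we show that a typical member shares its field with only $O(1)$ others, and deduce Theorems \ref{thm:curve} and \ref{thm:hyp}. For $\PP^1$, a more precise result on coincidences of fields was proved by other means in \cite{AP}. We pin down a point by auxiliary polynomials of small height, a device that Ellenberg and Venkatesh \cite{EV} and Couveignes \cite{Co} used to bound the number of all number fields.

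For the upper bound we attach to each point $P$ a tangent lattice $\omega_P^\vee$, whose short vectors play the part of first order deformations. This viewpoint is suggested by Peyre's slopes \cite{Pe} and by the expected deformation dimension of Ellenberg, Satriano and Zureick-Brown \cite{ESZ}. In section \ref{sec:lattice} we bound the size of this lattice by $|\disc\Q(P)|^{\alpha+o(1)}$, using an arithmetic form of the base point free pencil trick. In section \ref{sec:cong} we show that a large set of rational points contains a tuple in general position which satisfies a congruence to a large modulus. Both sections are unconditional. In section \ref{sec:vojta} we apply Vojta's inequality to such a tuple, extending the way in which Silverman \cite{Si} and McKinnon \cite{Mc} applied it to blow-ups. Section \ref{sec:final} completes the proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:twists}.

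Implied constants may depend on the curve, the degree, $\epsilon$, and any auxiliary data fixed in terms of these.

\section{Points in a linear system}\label{sec:linear}

In this section and the next, $C$ is a curve of genus $g\ge1$ over a number field $k$. We write $H_K$ for the multiplicative Weil height relative to $K$. By Schanuel's theorem, $\PP^{\nu-1}(k)$ has $\asymp T^\nu$ points with $H_k\le T$.

Let $L$ be a base point free divisor over $k$ of degree $D\ge2$. Put $r=h^0(L)$ and identify $|L|$ with $\PP^{r-1}$. Let $\mathcal S(H)$ be the set of $Z\in|L|(k)$ with $H_k(Z)\le H$ which consist of a single closed point of degree $D$. If $L$ is very ample, we also require $k(Z)/k$ to have Galois group $S_D$.

\begin{Lemma}\label{lem:system}
For large $H$ we have $\#\mathcal S(H)\asymp H^r$. Let $Z\in\mathcal S(H)$, let $K=k(Z)$, and let $P\in C(K)$ be the corresponding point. Then:
\begin{enumerate}
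\item[(a)] The discriminant of $K/k$ has norm $\ll H^{2D+2g-2}$.
\item[(b)] In the embedding given by a fixed very ample divisor of degree $\beta$, we have $H_K(P)\ll H^\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The universal divisor $\mathcal Z\subset C\times|L|$ is a projective bundle over $C$, so it is geometrically irreducible. It is finite and flat of degree $D$ over $|L|$. When $L$ is very ample its monodromy group is $S_D$ \cite[III.1]{ACGH}. The members whose Galois group is not the generic one form a thin set, and a thin set has $O(H^{r-1/2}\log H)$ points of height at most $H$ \cite[\S9.2 and \S13.1]{Se}. This proves the first claim.

The discriminant of $\mathcal Z\to|L|$ is a form $\Phi$ of degree $2D+2g-2$, as one sees by applying the Riemann--Hurwitz formula to a general pencil. Extend the cover over $\OO_k[1/N_0]$ for some fixed $N_0$. Away from $N_0$ the fibre over $Z$ is an order in $K$. Its discriminant is $\Phi(Z)\mathfrak c^{-\deg\Phi}$, where $\mathfrak c$ is the ideal generated by the coordinates of $Z$, and this ideal has norm $\ll H^{\deg\Phi}$. The primes dividing $N_0$ contribute a bounded factor to the discriminant of $K/k$. This gives (a).

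For (b), let $\phi:C\to\PP^1$ be a base point free pencil in the given embedding. The morphism $\phi_*:|L|\to\Sym^D\PP^1=\PP^D$ is given by forms of degree $\beta$. The height of a binary form is comparable with the product of the heights of its roots. Hence $H_K(P)\asymp H_K(\phi(P))\asymp H_k(\phi_*Z)\ll H^\beta$.
\end{proof}

\begin{Lemma}\label{lem:siegel}
Fix $\nu\ge2D$. For each $T\ge1$ there is a set of $O(T^2)$ non-zero vectors in $k^\nu$ with the following property. Whenever $[K:k]=D$ and $\mathbf a\in\PP^{\nu-1}(K)$ has $H_K(\mathbf a)\le T$, the set contains a vector $\mathbf x$ with $\mathbf a\cdot\mathbf x=0$.
\end{Lemma}

\begin{proof}
The relative Siegel lemma of Bombieri and Vaaler \cite[Theorem 2.9.19]{BoG} gives $\nu-D$ independent solutions in $k^\nu$ whose heights $H_k$ have product $\ll H_K(\mathbf a)$. The constant is independent of $K$. One of the solutions has height $\ll T^{1/(\nu-D)}$, and there are $\ll T^{\nu/(\nu-D)}\le T^2$ such points in $\PP^{\nu-1}(k)$.
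\end{proof}

\section{Counting the distinct fields}\label{sec:distinct}

Assume the hypotheses of Theorem \ref{thm:curve}. There are divisors $L$ and $B$ over $k$ of degrees $D$ and $\beta$, where $2g+1\le\beta\le2g+G$. Both are very ample, $r=D-g+1$, and $D\ge600\beta\ge1800$.

\begin{Proposition}\label{prop:distinct}
There is a constant $c$ such that, for all but $o(H^r)$ of the $Z\in\mathcal S(H)$, at most $c$ members of $\mathcal S(H)$ have residue field $k$-isomorphic to $k(Z)$.
\end{Proposition}

\begin{proof}
Let $K=k(Z)\subset\bar k$ and let $P\in C(K)$ correspond to $Z$. Let $Z_1,\dots,Z_n$ be the members of $\mathcal S(H)$ with field $K$, and choose corresponding points $P_1,\dots,P_n\in C(K)$. We first put $(P,P_1,\dots,P_n)$ on an auxiliary curve.

Let $j$ be least with $h^0(jB)\ge\sqrt{2D}$, so that
\[
j\beta<\sqrt{2D}+g+\beta<D.
\]
Apply Lemma \ref{lem:siegel} to the values at $(P,P_i)$ of a basis of $H^0(jB)\otimes H^0(jB)$. By Lemma \ref{lem:system}(b) we may take $T\ll H^{2j\beta}$. We obtain a non-zero section $F_i$ vanishing at $(P,P_i)$, taken from a set of size $O(H^{4j\beta})$ that does not depend on $Z$ or $i$.

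Let $\Gamma_i\subset C\times C$ be a $k$-irreducible component of $\{F_i=0\}$ through $(P,P_i)$. Its degree over each factor is at most $j\beta<D$. So it is neither $Z\times C$ nor $C\times Z_i$, and it dominates both factors. The fibre product of the $\Gamma_i$ over the first factor is finite and flat over $C$. Let $\Gamma\subset C^{n+1}$ be an irreducible component of it through $(P,P_1,\dots,P_n)$, with projections $\mu_0,\dots,\mu_n$ to $C$. Put $\mathcal K=\mu_0^*k(C)$ and $e=[k(\Gamma):\mathcal K]$.

\smallskip
\emph{If $e\le7$, we claim that $n=O(1)$.} A proper extension at least doubles the degree, so $k(\Gamma)$ is generated by at most two of the fields $k(\Gamma_i)$. Hence $\Gamma$ is birational to a curve of bounded degree in $C^3$. Let $\Gamma'$ be a geometric component of its normalization which has a point over $(P,P_1,\dots,P_n)$. Then $\Gamma'$ has bounded genus and is defined over an extension $k'/k$ of degree at most $7$.

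Let $J$ be the Jacobian of $C$. The homomorphisms $\mu_{i*}:\mathrm{Jac}(\Gamma')\to J$ lie in a lattice of bounded rank. This lattice carries the positive definite integral form $u\mapsto\Tr(uu^\dagger)$, which takes the bounded value $2g\deg\mu_i$ at $\mu_{i*}$. So there are only $O(1)$ distinct $\mu_{i*}$.

Suppose that $\mu_{i*}=\mu_{l*}$. Then $\mu_i-\mu_l:\Gamma'\to J$ is a constant $\tau\in J(k')$, and $\tau=[P_i-P_l]\in J(K)$. There is no field strictly between $k$ and $K$, and $D>7$, so $\tau\in J(k)$. Summing over conjugates gives $D\tau=[Z_i-Z_l]=0$. As $g\ge1$, the point $P_i$ is determined by $P_l$ and $\tau$. So each homomorphism accounts for at most $D^{2g}$ indices, which proves the claim.

\smallskip
\emph{We now show that $e\ge8$ for only $o(H^r)$ of the $Z$.} Fix a basis $b_0,b_1,\dots$ of $H^0(B)$. The functions $\mu_i^*(b_l/b_0)$ generate $k(\Gamma)$ over $\mathcal K$. They are regular at our point because $D>\beta$. Choose $y_1,\dots,y_t$ among them, each outside the field generated by $\mathcal K$ and its predecessors, stopping once the degree over $\mathcal K$ is at least $8$. Then $t\le3$.

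Let $e_1,\dots,e_t$ be the successive degrees. The monomials $y_1^{m_1}\cdots y_t^{m_t}$ with $0\le m_s<e_s$ are linearly independent over $\mathcal K$. Select eight of them, $M_1,\dots,M_8$, forming a set closed under taking divisors. The largest exponents of $y_1,\dots,y_t$ that occur then add up to at most $7$. Hence the values of $M_1,\dots,M_8$ at our point form a vector of height $\ll H^{7\beta}$.

Let $j'$ be least with $8h^0(j'B)\ge2D$, so that $j'\beta<D/4+g+\beta$. By Lemma \ref{lem:siegel} there are $u_1,\dots,u_8\in H^0(j'B)$, not all zero, such that
\[
F'=\sum_{a=1}^8\mu_0^*(u_a)M_a
\]
vanishes at our point. There are $O(H^{2(j'+7)\beta})$ possibilities for $(u_1,\dots,u_8)$. By the independence of the $M_a$, the section $F'$ is not identically zero on $\Gamma$.

Let $i_1,\dots,i_t$ be the indices involved in $y_1,\dots,y_t$. The projection of $\Gamma$ to the coordinates $0,i_1,\dots,i_t$ is a curve of bounded degree. It is determined, up to $O(1)$ choices, by $F_{i_1},\dots,F_{i_t}$, and $F'$ has $O(1)$ zeros on it. Therefore the number of possible $Z$ is $\ll H^\theta$, where
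\[
\theta=12j\beta+2(j'+7)\beta<\tfrac12D+12\sqrt{2D}+14g+28\beta .
\]
Now $12\sqrt{2D}\le0.4D$ and $15g+28\beta\le35.5\beta\le0.06D$. So $\theta<0.96D-g<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Take $H$ to be a small constant times $X^{1/(2D+2g-2)}$. By Lemma \ref{lem:system} and Proposition \ref{prop:distinct}, the members of $\mathcal S(H)$ generate $\gg H^{D-g+1}$ distinct extensions of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $k$ be the algebraic closure of $\Q$ in $\Q(V)$, so that $[k:\Q]=\kappa$. An open dense quasi-projective part $V^\circ$ of the non-singular locus is a geometrically integral variety over $k$. We may choose it to contain closed points $Q_1,\dots,Q_n$, with $n\ge2$, whose degrees over $k$ have gcd $G(V)/\kappa$. (The variety $V$ is taken to be quasi-projective, as hypersurfaces are; in general one first applies Chow's lemma and resolution of singularities, which do not change the index.)

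Let $E/k$ be an elliptic curve with origin $O$, and let $R\neq O$ be a closed point of $E$. In characteristic zero, a smooth geometrically integral quasi-projective variety of dimension at least two contains a smooth geometrically integral curve through any finite set of closed points \cite[Theorems 1 and 7]{KA}. Take such a curve in $V^\circ\times E$ through all the $(Q_i,O)$ and a point over $(Q_1,R)$, and let $C$ be its completion. Both projections are non-constant. So $C$ has genus $g\ge1$, and its index divides $G(V)/\kappa$.

Apply Theorem \ref{thm:curve} to $C$ in degree $D/\kappa$. For large $D$, a point of $C$ of this degree maps to a point of $V^\circ$, and its image is not $k$-rational because the fibres have bounded degree. An $S_{D/\kappa}$-extension $K/k$ has no intermediate fields, so the image has residue field $K$. Finally $|\disc K|$ is a constant times the norm of the relative discriminant, and each $K$ admits at most $\kappa$ embeddings of $k$.
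\end{proof}

\section{The tangent lattice of a point}\label{sec:lattice}

From now on $C$ is a curve of genus $g\ge2$ over $\Q$ with canonical class $\omega$, and $D$ is fixed. Let $P$ be a closed point of degree $D$, and put $K=\Q(P)$ and $\Delta=|\disc K|$.

\subsection{Lattices}
For a Euclidean lattice $\Lambda$ let $\deg\Lambda=-\log\operatorname{covol}\Lambda$. Let $\deg^+\Lambda\ge0$ be the largest degree of a sublattice of any rank, including $0$. We use three elementary facts.
\begin{enumerate}
\item[(L1)] If $\Lambda'\subset\Lambda$ is primitive, then $\deg^+\Lambda\le\deg^+\Lambda'+\deg^+(\Lambda/\Lambda')$. Equality holds for orthogonal sums.
\item[(L2)] $\deg^+\Lambda^\vee=\deg^+\Lambda-\deg\Lambda$.
\item[(L3)] If all non-zero vectors have length at least $e^{-t}$, with $t\ge0$, then $\deg^+\Lambda\le t\operatorname{rank}\Lambda+O(1)$, the constant depending only on the rank.
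\end{enumerate}
For (L1), intersect a sublattice with $\Lambda'$ and project it to the quotient. For (L2), note that $\deg F^\perp=\deg F-\deg\Lambda$ for primitive $F\subset\Lambda$. (L3) is Minkowski's theorem.

Given a vector bundle $\mathcal V$ on $C$, fix an extension to a proper model of $C$ and a Hermitian metric. Pulling back to $\OO_K$ gives a lattice $\mathcal V_P$ in the fibre at $P$. We regard it as a $\Z$-lattice with norm $(\sum_{\sigma:K\to\mathbb C}\|\cdot\|_\sigma^2)^{1/2}$. Other choices change the lattice by a bounded index and the norm by a bounded factor.

Put $\psi(\mathcal V)=\deg^+\mathcal V_P$. For a divisor $A$ defined over a number field $k$, put
\[
\psi(A)=\frac{\psi(\mathrm{pr}_*\OO(A))}{[k:\Q]},\qquad \mathrm{pr}:C_k\to C .
\]
Up to $O(1)$ this depends only on the class of $A$. By (L1) it does not depend on $k$. All divisors below, apart from $P$, come from a finite list independent of $P$.

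Let $h_\omega(P)$ be the logarithmic height relative to $K$, and put $h=\max\{1,h_\omega(P)/(2g-2)\}$. We write $o(h)$ for a quantity of size at most $\epsilon h+O_\epsilon(1)$ for every $\epsilon>0$. On a curve, heights attached to divisors of the same degree differ by $o(h)$. Since $\OO_K$ has covolume $\sqrt\Delta$, it follows that
\begin{equation}\label{eq:deg}
[k:\Q]^{-1}\deg(\mathrm{pr}_*\OO(A))_P=(\deg A)h-\tfrac12\log\Delta+o(h).
\end{equation}

\begin{Lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] If $\deg A=0$, then $\psi(A)=o(h)$.
\item[(b)] If $H^1(C,A-P)=0$, then $\psi(A)=(\deg A)h-\frac12\log\Delta+o(h)$.
\item[(c)] If $E\ge0$, and $F$ is linearly equivalent to an effective divisor disjoint from $E$, then
\[
\psi(A+E)+\psi(A+F)\le\psi(A)+\psi(A+E+F)+O(1).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Every point over $P$ has height $o(h)$ with respect to $A$. By the product formula, every non-zero lattice vector has length at least $e^{-o(h)}$. Now use (L3).

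(b) The global sections of $\OO(A)$ span its fibre over $P$. So the lattice has a subgroup of finite index generated by vectors of bounded length. The non-zero vectors of the dual lattice therefore have length $\gg1$. Now use (L3), (L2) and \eqref{eq:deg}.

(c) We may assume that $F$ is effective and disjoint from $E$. Then
\[
0\to\OO(A)\to\OO(A+E)\oplus\OO(A+F)\to\OO(A+E+F)\to0
\]
is an exact sequence of vector bundles. Push it forward to $C$ and choose models and metrics compatible with it. We obtain an exact sequence of lattices, to which (L1) applies.
\end{proof}

By (L2) and \eqref{eq:deg} we have $\deg^+\omega_P^\vee=\psi(\omega)-(2g-2)h+\frac12\log\Delta+o(h)$. Combining this with Lemma \ref{lem:psi}(b) gives the following criterion. If $A'$ has degree $m>0$ and $H^1(A'-P)=0$, then
\begin{equation}\label{eq:crit}
\psi(A')\ge\frac{m\,\psi(\omega)}{2g-2}-o(h)\quad\Longrightarrow\quad
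\deg^+\omega_P^\vee\le\Big(\frac12-\frac{g-1}m\Big)\log\Delta+o(h).
\end{equation}

\subsection{A bound in terms of the discriminant}

\begin{Proposition}\label{prop:slope}
Let $r=\max\{D-g+1,\ g+1,\ 4\}$. Every closed point $P$ of degree $D$ satisfies
\[
\deg^+\omega_P^\vee\le\frac r{2r+4g-4}\log\Delta+o(h).
\]
\end{Proposition}

\begin{proof}
Every divisor of degree $D$ has $h^0\le r$. So a general set $\Sigma$ of $r+2g$ geometric points has two properties:
\begin{itemize}
\item any $g$ of the points add up to a non-special divisor;
\item $h^0(P-A)=0$ whenever $A$ is a sum of $r$ of the points.
\end{itemize}
For a given $\Sigma$, the second property is an open condition on the class of $P$ in $\Pic^DC$. Hence finitely many sets $\Sigma$ serve for all $P$. The first property implies that any sum of $g+1$ or more distinct points of $\Sigma$ is base point free.

Put $\lambda=\psi(\omega)/(2g-2)$. We shall find a sum $A$ of $m=r$ distinct points of $\Sigma$ with
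\begin{equation}\label{eq:up}
\psi(\omega+A)\ge(2g-2+m)\lambda-o(h).
\end{equation}
By Serre duality $H^1(\omega+A-P)=0$, so the proposition then follows from \eqref{eq:crit} with $A'=\omega+A$.

\smallskip
\emph{Subtracting points.} We claim that among any $2g-2$ points of $\Sigma$, and for any $0\le m\le2g-2$, there are $m$ points whose sum $A$ satisfies
\begin{equation}\label{eq:down}
\psi(\omega-A)\le(2g-2-m)\lambda+o(h).
\end{equation}
This is clear for $m=0$. Suppose that it holds for $A$, and let $x_1,\dots,x_n$ be the remaining $n=2g-2-m$ points. Write $B_i=\omega-A-x_1-\dots-x_i$. Lemma \ref{lem:psi}(c), with $E=x_i$ and $F=x_1+\dots+x_{i-1}$, gives
\[
\psi(B_{i-1})-\psi(B_i)\le\psi(\omega-A)-\psi(\omega-A-x_i)+O(1).
\]
Sum over $i$, and note that $\psi(B_n)=o(h)$ because $\deg B_n=0$. We find an $i$ with $\psi(\omega-A-x_i)\le(1-\frac1n)\psi(\omega-A)+o(h)$. The claim follows by induction.

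\smallskip
\emph{The first points.} Suppose that $g\ge3$. Then $g+1\le2g-2$, so there is an $A$ satisfying \eqref{eq:down} with $m=g+1$. It is base point free, so Lemma \ref{lem:psi}(c) gives
\[
2\psi(\omega)\le\psi(\omega-A)+\psi(\omega+A)+O(1).
\]
This proves \eqref{eq:up} for $m=g+1$.

If $g=2$, let $A$ be any sum of four points of $\Sigma$. Then $A\sim\omega+E$ with $E$ effective of degree two. Both $\omega$ and $A$ are base point free, so
\[
2\psi(\omega)\le\psi(0)+\psi(2\omega)+O(1),\qquad
\psi(\omega)+\psi(2\omega)\le\psi(\omega-E)+\psi(\omega+A)+O(1).
\]
By Lemma \ref{lem:psi}(a) we get $\psi(\omega+A)\ge3\psi(\omega)-o(h)$, which is \eqref{eq:up} for $m=4$.

\smallskip
\emph{The remaining points.} Suppose that $A$ satisfies \eqref{eq:up} with $g+1\le m<r$. Apply \eqref{eq:down}, with $m=1$, to $2g-2$ unused points of $\Sigma$. This gives an $x$ outside $A$ with $\psi(\omega-x)\le\psi(\omega)-\lambda+o(h)$. As $A+x$ is base point free, Lemma \ref{lem:psi}(c) with $E=x$ and $F=A+x$ gives
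\[
\psi(\omega)+\psi(\omega+A)\le\psi(\omega-x)+\psi(\omega+A+x)+O(1).
\]
So $A+x$ satisfies \eqref{eq:up} with $m+1$ in place of $m$. We continue until $m=r$.
\end{proof}

\section{Congruences that keep a set dense}\label{sec:cong}

We represent points of $\PP^N(\Q)$ by primitive integer vectors. The next lemma imposes a linear congruence, to a modulus nearly as large as $|S|$, without forcing the points onto a new hypersurface of given degree.

\begin{Lemma}\label{lem:hash}
Fix $N,m,c\ge1$ and $\epsilon>0$, and let $H$ be large. Let $S\subset\PP^N(\Q)$ be a non-empty set of points of height at most $H$. Suppose that each form of degree $m$ vanishes either on all of $S$ or on at most $H^{-\epsilon}|S|$ of its points. For each $x\in S$, let $b_x\le H^c$ be a positive integer, and let $v_x\in\Z^{N+1}$ be independent of $x$ modulo every prime.

Then there are a squarefree integer $q$ with $H^{-\epsilon}|S|\le q\ll|S|$, a linear form $\ell$ with integer coefficients in $[0,q)$, and a subset $S'\subset S$, such that:
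\begin{enumerate}
\item[(a)] every form of degree $m$ that vanishes on $S'$ vanishes on $S$;
\item[(b)] $q\mid\ell(x)$ and $\gcd(q,\,b_x\ell(v_x))=1$ for all $x\in S'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\nu$ be the dimension of the space of forms of degree $m$, and put $Q=H^{\epsilon/(2\nu+3)}$. We construct $S=S_0\supset S_1\supset\cdots$, using one new prime in $(Q,2Q]$ at each step. We continue for as long as $|S_j|\ge2Q^{2\nu+1}$.

Call a set $R$ \emph{spread} if each form of degree $m$ vanishes either on all of $R$ or on at most $Q^{-2}|R|$ of its points. If $R$ is not spread, replace it by the zeros of an offending form. This enlarges the space of forms vanishing on the set, so it can happen at most $\nu$ times. Thus $R$ has a spread subset of size at least $Q^{-2\nu}|R|$. Removing such subsets repeatedly from $S_j$, we find disjoint spread sets $R_i$, each of size at least $Q$, which cover at least half of $S_j$.

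Choose an unused prime $p\in(Q,2Q]$, and then a linear form $\ell$ modulo $p$, uniformly at random. Say that $x$ \emph{survives} if $p\mid\ell(x)$ and $p\nmid b_x\ell(v_x)$. There are $\gg Q/\log H$ available primes. Only $O(1)$ of them divide a given $b_x$, and only $O(1)$ of them identify two given distinct points of $S$. Hence a point survives with probability between $1/3Q$ and $1/Q$, and two distinct points both survive with probability $\ll Q^{-2}\log H$.

The number of survivors in $R_i$ therefore has mean at least $|R_i|/3Q$ and second moment $\ll|R_i|^2Q^{-2}\log H$. By the Paley--Zygmund inequality it is at least $|R_i|/6Q$ with probability $\gg1/\log H$. Fix $p$ and $\ell$ so that the $R_i$ for which this happens have total size $\gg|S_j|/\log H$. Form $S_{j+1}$ by keeping exactly $\lceil|R_i|/6Q\rceil\le2|R_i|/Q$ survivors from each of them. Then
\begin{equation}\label{eq:size}
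\frac{|S_j|}{Q\log H}\ll|S_{j+1}|\le\frac{2|S_j|}Q .
\end{equation}

Suppose that a form of degree $m$ vanishes on a proportion $\rho_j$ of $S_j$. The $R_i$ on which it vanishes identically contribute at most $2\rho_j|S_j|/Q$ zeros to $S_{j+1}$. The others contribute at most $Q^{-2}|S_j|$, since they are spread. Therefore
\begin{equation}\label{eq:rho}
\rho_{j+1}\ll(\rho_j+Q^{-1})\log H .
\end{equation}

As $|S|\ll H^{N+1}$, the process stops after $J=O(1)$ steps. Let $S'=S_J$, let $q$ be the product of the primes used, and combine the linear forms by the Chinese Remainder Theorem. Then (b) holds, and \eqref{eq:size} gives
\[
|S|\,Q^{-2\nu-1}(\log H)^{-J}\ll q\ll|S|.
\]
If a form does not vanish on $S$, then $\rho_0\le H^{-\epsilon}$. By \eqref{eq:rho} we get $\rho_J<1$ for large $H$, which is (a).
\end{proof}

\section{Counting points with a small tangent lattice}\label{sec:vojta}

In this section we assume Conjecture \ref{conj}. Fix an embedding $M=\Sym^DC\subset\PP^N$, and let $M^\circ$ be the open set of reduced divisors. A closed point $P$ of degree $D$ is a point $x\in M^\circ(\Q)$. Taking traces of differentials identifies the cotangent space $\Omega_{M,x}$ with the fibre of $\omega$ at $P$. So $\omega_P$ is a lattice in $\Omega_{M,x}$, and $\omega_P^\vee$ is a lattice in $T_xM$.

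\subsection{Vojta's inequality for differentials}

\begin{Lemma}\label{lem:vojta}
Let $Y$ be an irreducible quasi-projective variety over $\Q$, with logarithmic height $h_Y$ coming from a projective embedding. Let $f_1,\dots,f_n:Y\to M^\circ$ be morphisms, let $u_1,\dots,u_t$ be regular functions on $Y$, and let $\delta>0$. There is a smooth dense open set $U\subset Y$ with the following property.

If $y\in U(\Q)$ and each $f_i(y)$ is a closed point $P_i$ of degree $D$, then there is a Euclidean lattice $\Lambda_y$ of full rank in $\Omega_{Y,y}$ such that:
\begin{enumerate}
\item[(a)] $\deg\Lambda_y\le\delta h_Y(y)+O(1)$;
\item[(b)] $f_i^*$ maps $\omega_{P_i}$ into $\Lambda_y$, with norm at most $1$;
\item[(c)] $\|du_j\|\le1+u_j(y)^2$, and $du_j\in\Lambda_y\otimes\Z_p$ whenever $u_j(y)\in\Z_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $Y$ is geometrically irreducible, as otherwise it has no smooth rational point. Choose a smooth projective birational model $Y'$ on which the $f_i$ and $u_j$ are morphisms to $M$ and $\PP^1$. We may arrange that a simple normal crossings divisor $E\subset Y'$ contains every $f_i^{-1}(M\setminus M^\circ)$. Extend these data over $\Z[1/N_0]$, where $N_0$ will be enlarged below. For $y\notin E$ and $p\nmid N_0$, define
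\[
\Lambda_y\otimes\Z_p=\Omega_{Y',y}+p\,\Omega_{Y'}(\log E)_y ,
\]
using the integral structures at $p$. At the primes dividing $N_0$, and at infinity, use a fixed model and metric for $\Omega_{Y'}(\log E)$, scaled by constants to be chosen.

Take local \'etale coordinates $z_1,z_2,\dots$ in which $E$ is $z_1\cdots z_s=0$. For $p\nmid N_0$, our lattice has a basis consisting of $p\,dz_j/z_j$ for those $j\le s$ with $p\mid z_j(y)$, and $dz_j$ for the other $j$. So it has index at least $p$ in $\Omega_{Y'}(\log E)_y$ whenever $y$ meets $E$ modulo $p$. Therefore
\[
\deg\Lambda_y\le h_{K_{Y'}+E}(y)-N^{(1)}(E,y)+O(1).
\]
On a dense open set an ample height on $Y'$ is $O(h_Y+1)$, so (a) follows from Conjecture \ref{conj}. At primes $p\nmid N_0$, part (c) holds because the lattice contains $\Omega_{Y',y}$.

For (b), pull back the universal divisor by $f_i$ and normalize. This gives a finite map $\pi:Z\to Y'$, \'etale outside $E$, and a map $\gamma:Z\to C$. The fibre of $\pi$ over $y$ is $P_i$, and $f_i^*$ is $\gamma^*$ followed by the trace from $K_i=\Q(P_i)$ to $\Q$. For a local generator $\eta$ of $\omega$, write
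\[
\gamma^*\eta=\sum_{j\le s}a_j\frac{dz_j}{z_j}+\sum_{j>s}a_j\,dz_j .
\]
We claim that all the $a_j$ are regular, and that $a_j$ vanishes on $\{z_j=0\}$ for $j\le s$. As $Z$ is normal, it is enough to check this in codimension one. Away from $E$ it is clear. Over a general point of $\{z_j=0\}$, the cover is \'etale locally $w^e=z_j$, and the claim follows from $dw=(w/e)\,dz_j/z_j$.

Thus some power of $a_j$ is locally a multiple of $z_j$. After enlarging $N_0$, all of this remains true over $\Z[1/N_0]$. So for $p\nmid N_0$ the values of the $a_j$ over $y$ are $p$-integral. If $j\le s$ and $p\mid z_j(y)$, the value of $a_j$ lies in every prime of $K_i$ above $p$. For $\xi\in\OO_{K_i}\otimes\Z_p$, the trace of $\xi a_j$ therefore lies in $\Z_p$, and in $p\Z_p$ in the latter case. This proves (b) at $p$.

Finally, $\gamma^*\omega\to\pi^*\Omega_{Y'}(\log E)$ and $u_j^*\Omega_{\PP^1}\to\Omega_{Y'}(\log E)$ are maps of vector bundles on projective varieties. They are therefore bounded at each of the finitely many remaining places. A suitable scaling gives (b) and (c) there, and changes the degree by $O(1)$.
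\end{proof}

\subsection{The count}

\begin{Proposition}\label{prop:count}
Let $\epsilon>0$ and $H,B\ge1$. There are $\ll BH^\epsilon$ closed points $P$ of degree $D$ which have height at most $H$ in $\PP^N$ and satisfy $\deg^+\omega_P^\vee\le\log B$.
\end{Proposition}

\begin{proof}
Let $S$ be the set of these points. We may assume that $H$ is large. Losing a constant factor and permuting coordinates, we may also assume that $S\subset M':=M^\circ\cap\{x_0\ne0\}$. It is enough to prove that $|S|\ll BH^{(D+2)\epsilon}$.

\smallskip
\emph{Step 1: A family of tuples.} Let $m\ge1$. Let $T$ be the affine space whose points $t$ list the coefficients of $\binom{N+m}m$ forms of degree $m$ and of one linear form $\ell$. Let $W_t\subset M$ be the common zero set of the forms of degree $m$. Let $n$ be a large integer depending on $m$ and $\epsilon$, to be specified in Step 4. Put
\[
\mathcal Y=\{(t,x^{(1)},\dots,x^{(n)})\in T\times(M')^n:\ x^{(i)}\in W_t\text{ for all }i\},\qquad \ell_i=\ell(x^{(i)})/x^{(i)}_0 .
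\]
By Noetherian induction we can partition $\mathcal Y$ into finitely many smooth irreducible locally closed sets $U$ with two properties. First, each $\ell_i$ is either zero or nowhere zero on $U$. Second, the conclusion of Lemma \ref{lem:vojta} holds on all of $U$. Here we take $\delta=1/n$, the $n$ projections to $M^\circ$, and as functions the coordinates of $t$ and those ratios $\ell_i/\ell_j$ that are defined.

Choose $m'=m'(m)\ge m$ so that each boundary $\overline U\setminus U$ in $T\times(\PP^N)^n$ is cut out by polynomials that are homogeneous of degree $m'$ in every $x^{(i)}$.

\smallskip
\emph{Step 2: Passing to a subvariety.} Start with $W=M$ and $m=\deg M$. Suppose that some form of degree $m'(m)$ over $\overline\Q$ does not vanish on $W$, but vanishes on more than $H^{-\epsilon}|S|$ points of $S$. Replace $W$ by a geometric component of its zero set in $W$ that contains as many of these points as possible. Replace $S$ by the points on that component, and $m$ by $m\,m'(m)$.

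The dimension drops, so this happens at most $D$ times. Throughout, $\deg W\le m=O(1)$, and in total $|S|$ decreases by a factor $O(H^{D\epsilon})$. It remains to show that the final set satisfies $|S|\ll BH^{2\epsilon}$. We may assume that $|S|>H^\epsilon$, so that $\dim W\ge1$.

Now the forms of degree $m'$ that vanish on $S$ are exactly those that vanish on $W$, and the same then holds in degree $m$. A variety of degree at most $m$ is cut out, as a set, by forms of degree $m$. So Cramer's rule shows that $W$ is cut out by integer forms of degree $m$ with coefficients at most $H^{c_1}$. Here and below $c_1,c_2,\dots$ depend on $m$ and $N$, \emph{but not on $n$}.

\smallskip
\emph{Step 3: Choosing the tuple.} Fix finitely many integer forms that cut out $M\setminus M^\circ$. For $x\in S$, choose one of them, $\Phi$, with $\Phi(x)\ne0$, and let $b_x=N_0|x_0\Phi(x)|$ for a suitable fixed $N_0$. If $p\nmid b_x$, then $x$ reduces into $M'$ modulo $p$, where the universal divisor is \'etale. In that case the differentials $d(x_j/x_0)$ generate $\omega_P\otimes\Z_p$.

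Choose $v_x\in\Z^{N+1}$ in the Zariski tangent space at $x$ to the cone over $W$, so that $x$ and $v_x$ span a primitive lattice of rank two. It defines a vector $\bar v_x\in T_xW$, which lies in $\omega_P^\vee\otimes\Z_p$ for $p\nmid b_x$.

Apply Lemma \ref{lem:hash}, in degree $m'$, to obtain $q>1$, $\ell$ and $S'$. For $x\in S'$ and $p\mid q$, the number
\begin{equation}\label{eq:unit}
d(\ell/x_0)(\bar v_x)=\frac{x_0\,\ell(v_x)-(v_x)_0\,\ell(x)}{x_0^2}
\end{equation}
is a $p$-adic unit. Let $t\in T(\Z)$ record the equations of $W$ and the form $\ell$. Its coordinates are at most $H^{c_2}$.

The generic point of $\{t\}\times W^n$ lies in one of the sets $U$. One of the polynomials defining $\overline U\setminus U$ is then not identically zero on $\{t\}\times W^n$. By Lemma \ref{lem:hash}(a), applied to one variable at a time, it is non-zero at some
\[
y=(t,x^{(1)},\dots,x^{(n)})\quad\text{with all }x^{(i)}\in S'.
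\]
So $U$ contains a neighbourhood of $y$ in $\{t\}\times W^n$. By \eqref{eq:unit}, no $\ell_i$ is zero on $U$, and so all the ratios $\ell_i/\ell_j$ are defined. Let $P_i$ be the closed point corresponding to $x^{(i)}$.

\smallskip
\emph{Step 4: Comparing degrees.} The logarithmic height of $y$ is at most $(n+c_2)\log H$. So Lemma \ref{lem:vojta}(a) gives $\deg\Lambda_y^\vee\ge-c_3\log H-O(1)$.

Let $F\subset\Lambda_y^\vee$ be the kernel of the projection to the tangent space of $T$. By Lemma \ref{lem:vojta}(c), this projection embeds $\Lambda_y^\vee/F$ in $\Z^{\dim T}$ with norm $\ll H^{2c_2}$. By (L3), we get $\deg(\Lambda_y^\vee/F)\le c_4\log H+O(1)$. Hence
\begin{equation}\label{eq:lower}
\deg F\ge-c_5\log H-O(1).
\end{equation}

By Lemma \ref{lem:vojta}(b), the other projections embed $F$ in $\bigoplus_i\omega_{P_i}^\vee$ with norm at most $\sqrt n$. Let $F'$ be the saturation of the image. Then $\deg F'\le n\log B$ by (L1), and $F'\otimes\Q$ contains $\bigoplus_iT_{x^{(i)}}W$.

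Let $p\mid q$. The map $(d\ell_1,\dots,d\ell_n)$ sends $F'\otimes\Z_p$ into $\Z_p^n$, and by \eqref{eq:unit} it sends it onto $\F_p^n$. On the other hand, choose $j$ so that $\ell_j(y)$ has the least $p$-adic valuation. This valuation is positive, and each $\ell_i(y)/\ell_j(y)$ is $p$-integral. By Lemma \ref{lem:vojta}(c), the differential
\[
d(\ell_i/\ell_j)=\ell_j^{-1}\big(d\ell_i-(\ell_i/\ell_j)\,d\ell_j\big)
\]
is $p$-integral on $F$. So $d\ell_i\equiv(\ell_i/\ell_j)(y)\,d\ell_j\pmod p$ on $F$, and the image of $F$ in $\F_p^n$ lies in a line. Hence $q^{n-1}$ divides $[F':F]$, and
\[
\deg F\le n\log B-(n-1)\log q+O(1).
\]
Compare this with \eqref{eq:lower}, and use $q\ll|S|\ll H^{N+1}$. We obtain
\[
\log q\le\log B+\frac{c_5+N+1}n\log H+O(1).
\]
Since $c_5$ does not depend on $n$, we may take $n\ge(c_5+N+1)/\epsilon$ in Step 1. Then $|S|\le qH^\epsilon\ll BH^{2\epsilon}$.
\end{proof}

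\section{The true exponent}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $P$ have degree $D$ and $\Delta\le X$. Conjecture \ref{conj}, with $Y=C$ and $E=0$, gives $h\ll\log X$. So $P$ has height at most $X^{O(1)}$ as a point of $\Sym^DC$. Proposition \ref{prop:slope} gives
\[
\deg^+\omega_P^\vee\le(\alpha+\epsilon)\log X+O(1),\qquad\alpha=\frac r{2r+4g-4}.
\]
Here $\alpha=\alpha(g,D)$ if $D\ge2g$ and $(g,D)\ne(2,4)$, and $\alpha=\frac13$ if $(g,D)=(2,4)$. The value of $r$ is the same for all $D\le2g$. The upper bounds now follow from Proposition \ref{prop:count}.

For the lower bound, note that Conjecture \ref{conj} implies Lang's conjecture that the rational points of a variety of general type over a number field are not dense. Pacelli \cite{Pa} deduced from Lang's conjecture that $\#C(K)$ is bounded in terms of $g\ge2$ and $[K:\Q]$. Since $G(C)\mid D$ and $D\ge2g$, there is a base point free divisor $L$ over $\Q$ of degree $D$ with $h^0(L)=D-g+1$. Lemma \ref{lem:system} gives $\gg X^{\alpha(g,D)}$ points of degree $D$ with $\Delta\le X$, and each field occurs $O(1)$ times.

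If $(g,D)=(2,4)$, apply Lemma \ref{lem:system} instead to $L=\omega$ over a fixed quadratic field $k$. This gives $\gg H^2$ points that are quadratic over $k$, with $\Delta\ll H^6$. Only $O(H)$ of the corresponding members of $|\omega|$ are defined over $\Q$. The other points generate quartic fields over $\Q$. Pacelli's bound then gives $N_{C,4}(X)\gg X^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twists}]
Let $C$ be the curve $y^2=f(x)$ and let $A$ be its hyperelliptic class, so that $\omega\sim(g-1)A$. For $d\ne1$, a solution gives a quadratic point $P\sim A$ with field $\Q(\sqrt d)$, so $\Delta\le4X$.

By Lemma \ref{lem:psi}, the sequence $\psi(jA)$ is convex up to $O(1)$, and $\psi(0)=o(h)$. Hence
\[
\psi((g+1)A)\ge\frac{g+1}{g-1}\,\psi(\omega)-o(h).
\]
Also $H^1((g+1)A-P)=H^1(gA)=0$. So \eqref{eq:crit}, with $m=2g+2$, gives $\deg^+\omega_P^\vee\le\frac1{g+1}\log\Delta+o(h)$. As before $h\ll\log X$, and Proposition \ref{prop:count} completes the proof.
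\end{proof}

\end{document}
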